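# Shift, width and dissociation of Efimov trimers in resonantly interacting SU(3) Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the energy and width of an Efimov trimer in an SU(3) Fermi gas with range parameter $R_*$, using a controlled expansion. It applies to a hot gas, and to a sufficiently fast trimer anywhere in the phase diagram. To all orders in the leading medium shift, the in-medium three-body problem reduces to the vacuum Skorniakov-Ter-Martirosian (STM) equation with a new scattering length. For a trimer at rest, $1/a$ is shifted by $28z/\lambda_T$, where $z$ is the fugacity and $\lambda_T$ the thermal wavelength. This is $-7$ times the Pauli-blocking shift on which the existing QCD-like phase diagram rests. The medium therefore strengthens the resonant trimer at first, and later dissolves it into an atom and a dimer. The asymptotically exact high-temperature dissociation line is $zR_*/\lambda_T=0.0779$. We also obtain the collisional width, the Mott momentum of the dense normal phase, and bounds on the Mott momentum of the dense color superfluid at zero temperature.

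## I. Introduction

Ultracold atoms allow questions about inaccessible forms of matter to be posed in systems with known Hamiltonians. One such question is how a composite particle dissolves in a hot or dense medium. It arises for light nuclei in nuclear matter [1] and for hadrons in quantum chromodynamics (QCD) [2].

A three-component Fermi gas is a natural setting for this question, because its color-singlet Efimov trimer resembles a baryon. Near a narrow Feshbach resonance, the trimer is fixed by the scattering length $a$ and the range parameter $R_*$ [3,4]. Nishida studied the zero-temperature phases of this gas [5]. Tajima and Naidon extended the picture to finite temperature and found trimer, normal and color-superfluid regions arranged as in QCD [6]. They located the trimer boundary by inserting Pauli-blocking factors into the STM equation. In their calculation the medium weakens the trimer until it meets the three-atom continuum.

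Pauli blocking is also the main ingredient of other studies of in-medium trimers [7–9], including recent ones [10,11]. Going beyond it can change the conclusion, as Sun and Cui found for two heavy bosons in a Fermi sea [12]. The equation of Ref. [6] omits the self-energy of the atoms, which is of the same order in the density as Pauli blocking. To our knowledge, no controlled result is available for the thermal shift or the dissociation line of the SU(3) trimer.

Here we obtain such results. The atom–molecule coupling is weak in collisions with momentum much larger than $1/R_*$. Collisions with the medium can then be expanded in the coupling while the internal dynamics of the trimer is kept exact. This separation of scales is borrowed from hard-thermal-loop theory [13]. It is also close to the high-energy factorization of Braaten and Zhang [14] and to Nishida's expansion for an energetic atom at a broad resonance [15]. The repulsive shift of a single fast atom at a narrow resonance is known [16]. What we add is the complete leading effect of the medium on the three-body pole, and its consequences for the phase diagram.

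Section II sets up the expansion and reduces the in-medium STM equation to a vacuum one. Section III gives the trimer energy, width and dissociation conditions, and Sec. IV summarizes them. The scattering amplitudes and error estimates are derived in the appendices. We use $\hbar=k_{\rm B}=1$ and $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$.

## II. Formalism

### A. Hamiltonian

We use the two-channel model of Refs. [5,6],

$$
H=\sum_{j,\mathbf p}\frac{p^2}{2m}c^\dagger_{\mathbf p,j}c_{\mathbf p,j}
+\sum_{i<j,\mathbf q}\Big(\frac{q^2}{4m}+\nu\Big)b^\dagger_{\mathbf q,ij}b_{\mathbf q,ij}
+g\sum_{i<j}\sum_{\mathbf p,\mathbf q}\big(b^\dagger_{\mathbf q,ij}c_{\mathbf q-\mathbf p,i}c_{\mathbf p,j}+{\rm h.c.}\big).
\tag{1}
$$

Here $c$ annihilates an atom of color $j=1,2,3$, and $b$ annihilates a closed-channel molecule. The parameters are

$$
g^2=\frac{4\pi}{m^2R_*},\qquad \frac{\nu}{g^2}=-\frac{m}{4\pi a}+\sum_{\mathbf p}\frac{m}{p^2}.
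\tag{2}
$$

We assume $|1/a|\lesssim1/R_*$ and write $E_*=1/(mR_*^2)$, $z=e^{\mu/T}$ and $\lambda_T=\sqrt{2\pi/(mT)}$. The total density is $n=n_{\rm F}+2n_{\rm B}=k_{\rm F}^3/(2\pi^2)$, where $n_{\rm F}$ counts open-channel atoms and $n_{\rm B}$ counts molecules. Energies do not include the chemical potential $\mu$.

In vacuum, the molecular propagator is

$$
g^2D(\mathbf q,E)=\frac{4\pi/m}{1/a-\kappa-R_*\kappa^2},\qquad \kappa^2=\frac{q^2}{4}-mE .
\tag{3}
$$

For $a>0$ it has a dimer pole at $E_2^{\rm V}=-E_*\big(\sqrt{1+4R_*/a}-1\big)^2/4$. The trimer energy $W=E_3^{\rm V}(1/a)$ solves

$$
\Big[R_*\kappa_p^2+\kappa_p-\frac1a\Big]L(\mathbf p)=8\pi\sum_{\mathbf q}\frac{L(\mathbf q)}{p^2+q^2+\mathbf p\cdot\mathbf q-mW},
\qquad \kappa_p^2=\tfrac34p^2-mW .
\tag{4}
$$

We need four published properties of its ground state [5,6]:

| $R_*/a$ | $E_3^{\rm V}$ |
|---|---|
| $-0.0917249$ | $0$ (three-atom threshold) |
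| $0$ | $-0.01385\,E_*$ |
| $0.359011$ | $\frac32E_2^{\rm V}$ |
| $2.18151$ | $E_2^{\rm V}$ (atom–dimer threshold) |

A trimer exists only between the first and last entries. By the Hellmann–Feynman theorem, it contains a molecule with probability $Z=-mR_*\,\partial E_3^{\rm V}/\partial(1/a)$.

### B. Self-energies from fast collisions

Consider a trimer with total momentum $\mathbf K$. Its internal momenta are at most of order $1/R_*$. Let $Q/m$ be its typical velocity relative to the particles of the medium. We require

$$
\epsilon\equiv\frac1{QR_*}\ll1,\qquad \zeta\equiv\frac{n}{Q^3}\lesssim\epsilon .
\tag{5}
$$

There are two ways to meet these conditions.

- In the *hot regime*, $\lambda_T\ll R_*$, $z\lesssim\lambda_T/R_*$ and $K\lesssim1/\lambda_T$. Then $Q=1/\lambda_T$ and $\zeta\sim z$.
- In the *fast regime*, $Q=K/3$ is much larger than $Q_0=\max(k_{\rm F},1/\lambda_T,1/R_*)$, and $Q^2\gtrsim nR_*$. The medium may be strongly correlated. We write $\eta=Q_0/Q$.

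The medium shifts energies by an amount of order $(\zeta/\epsilon)E_*$. This need not be small compared with the binding energy, so we keep all orders in $\zeta/\epsilon$.

Appendix B shows that the leading effect of the medium is to give the trimer's atoms and molecule constant self-energies $\Sigma$ and $\Xi$. These are determined by the short-distance forward amplitudes for atom–atom, atom–molecule and molecule–molecule collisions. At relative velocity $k/m$, summed over the color of the medium particle, Appendix A gives

$$
\begin{aligned}
w_{\rm FF}(k)&=\frac{32\pi}{mR_*k^2}-\frac{64\pi i}{mR_*^2k^3},\\
w_{\rm FB}(k)&=\frac{8\pi}{mR_*k^2}-\frac{128\pi i}{mR_*^2k^3},\\
w_{\rm BB}(k)&=0,
\end{aligned}
\tag{6}
$$

through order $k^{-3}$.

For a color-symmetric medium with occupation numbers $n^{\rm F}_{\mathbf k}$ and $n^{\rm B}_{\mathbf q}$ per color, define

$$
M_s^{\rm F}=\sum_{\mathbf k}\frac{n^{\rm F}_{\mathbf k}}{|\mathbf k-\mathbf K/3|^s},\qquad
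M_s^{\rm B}=\sum_{\mathbf q}\frac{n^{\rm B}_{\mathbf q}}{|\mathbf q/2-\mathbf K/3|^s}.
\tag{7}
$$

For $s=3$, relative momenta below $1/R_*$ are excluded. Averaging Eq. (6) over the medium yields

$$
\Sigma=\frac{8\pi}{mR_*}\big(4M_2^{\rm F}+M_2^{\rm B}\big)-64\pi iE_*\big(M_3^{\rm F}+2M_3^{\rm B}\big),
\tag{8}
$$

$$
\Xi=\frac{8\pi}{mR_*}M_2^{\rm F}-128\pi iE_*M_3^{\rm F}.
\tag{9}
$$

The real part of $\Xi$ is the Pauli-blocking shift of the molecule [17]. It is the only one of these terms retained in the three-body equation of Ref. [6].

### C. In-medium Skorniakov-Ter-Martirosian equation

We define $E_3^{\rm M}(\mathbf K)$ as the complex pole of the retarded color-singlet three-body Green's function, and work in the rest frame of the trimer. The atomic propagator is $1/(\omega-p^2/2m-\Sigma)$. Both atoms in a pair bubble carry $\Sigma$, so the bubble is the vacuum one with $\kappa^2$ replaced by $\tilde\kappa^2=q^2/4-m(E-2\Sigma)$. Hence

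$$
D^{-1}=E-\frac{q^2}{4m}-\Xi+\frac{1/a-\tilde\kappa}{mR_*}
=\frac{1}{mR_*}\Big(\frac1{a_{\rm M}}-\tilde\kappa-R_*\tilde\kappa^2\Big),
\tag{10}
$$

where

$$
\frac1{a_{\rm M}}=\frac1a+mR_*(2\Sigma-\Xi).
\tag{11}
$$

The spectator atom carries one more $\Sigma$, and the three-atom denominator of the exchange kernel carries $3\Sigma$. The in-medium STM equation is therefore Eq. (4) with $a\to a_{\rm M}$ and $W=E_3^{\rm M}-K^2/6m-3\Sigma$. Its solution is

$$
E_3^{\rm M}(\mathbf K)=\frac{K^2}{6m}+3\Sigma+E_3^{\rm V}(1/a_{\rm M}).
\tag{12}
$$

The breakup thresholds contain the same term $3\Sigma$, so binding depends on $a_{\rm M}$ alone. Inserting Eqs. (8) and (9), and expanding in the small imaginary part of $1/a_{\rm M}$, we find

$$
{\rm Re}\,\frac1{a_{\rm M}}=\frac1a+8\pi\big(7M_2^{\rm F}+2M_2^{\rm B}\big),
\tag{13}
$$

$$
\Gamma\equiv-2\,{\rm Im}\,E_3^{\rm M}=128\pi E_*\big[3M_3^{\rm F}+(6-4Z)M_3^{\rm B}\big],
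\tag{14}
$$

with $Z$ evaluated at ${\rm Re}(1/a_{\rm M})$. Equations (12)–(14) are our main result.

The shift in Eq. (13) is always positive. An atom of the trimer and a fast atom of the medium have a collision energy far above the molecular level, so level repulsion raises their energy. In a single-channel model, a constant atomic self-energy would cancel between the trimer and its continuum. Here it does not cancel, because the molecule does not receive it. The two-atom threshold rises by $2\Sigma$, which exceeds the rise $\Xi$ of the molecule.

## III. Results

We begin with the hot regime. There $n_{\mathbf k}^{\rm F}=ze^{-\lambda_T^2k^2/4\pi}+O(z^2)$ and $n^{\rm B}_{\mathbf q}=O(z^2)$. The Gaussian integrals give

$$
M_2^{\rm F}=\frac{z\,\Phi(u)}{2\pi\lambda_T},\qquad
M_3^{\rm F}=\frac{ze^{-u^2}}{2\pi^2}\ln\frac{R_*}{\lambda_T}+O(z),
\tag{15}
$$

where $u=K\lambda_T/(6\sqrt\pi)$ and $\Phi(u)=\int_0^1e^{-u^2(1-t^2)}dt$. In terms of $x=zR_*/\lambda_T$, the pole is

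$$
E_3^{\rm M}=\frac{K^2}{6m}+48x\Phi(u)E_*+E_3^{\rm V}\Big(\frac1a+\frac{28z}{\lambda_T}\Phi(u)\Big)
-\frac{96i}{\pi}ze^{-u^2}E_*\ln\frac{R_*}{\lambda_T}+O(zE_*).
\tag{16}
$$

As $T/E_*\to\infty$ at fixed $x$, both the width and the remainder vanish, while the shift stays finite. Equation (16) thus gives the full nonlinear density dependence of the trimer energy in this limit. The leading width does not depend on $Z$, because a molecule collides with medium atoms exactly twice as often as an atom does.

We now compare with Ref. [6], which treats $K=0$ and $1/a=0$. In the same limit, the blocking factor in its exchange kernel is $1-O(z)$, while its pair bubble changes $-\kappa$ into $-\kappa-8\pi M_2^{\rm F}$. That equation therefore reduces to Eq. (4) with $1/a\to-4z/\lambda_T$. The atomic self-energy adds $+32z/\lambda_T$ and reverses the sign.

| $K=0$, $1/a=0$, $T\gg E_*$ | Pauli blocking only | Eq. (16) |
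|---|---|---|
| Shift of $1/a$ | $-4z/\lambda_T$ | $+28z/\lambda_T$ |
| Change of binding energy at small $x$ | $-4ZxE_*$ | $+28ZxE_*$ |
| Dissociation products | three atoms | atom and dimer |
| Dissociation point | $x=0.0229$ | $x=0.0779$ |
| Width | $0$ | $(192/\pi)zE_*\ln(R_*/\lambda_T)$ |

The absolute energy of the trimer still rises with density, but the continuum initially rises faster. The condition $E_3^{\rm M}=0$ therefore does not mark dissociation.

The gain in binding is substantial. At $x=0.359011/28=0.0128$, the energy needed to remove one atom is

$$
B=E_2^{\rm V}-E_3^{\rm V}=\tfrac12|E_2^{\rm V}|=0.0393\,E_*,
\tag{17}
$$

which is 2.8 times the binding energy in vacuum.

The trimer at rest reaches the atom–dimer threshold at $28x=2.18151$. In the $\mu$–$T$ plane this is the line

$$
\frac{\mu}{T}=-\frac12\ln\big(26.2\,mTR_*^2\big)+o(1),\qquad mTR_*^2\to\infty .
\tag{18}
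$$

Pauli blocking alone would give 303 in place of 26.2, and a dissociation density too small by a factor 3.4. Along this line the fraction of atoms bound in ground-state trimers is at most of order $z^2$. At high temperature the line therefore limits the existence of the bound state, and does not enclose a gas made of trimers.

Equation (16) also applies off resonance. A trimer at rest exists for

$$
-0.0917<R_*/a+28x<2.18 .
\tag{19}
$$

The medium can thus create a trimer at a negative scattering length for which the vacuum has none. At resonance and for $x>0.0779$, trimers survive above a Mott momentum $K_{\rm M}$ given by $28x\Phi(u)=2.18151$. This equation has one solution because $\Phi$ decreases from 1 to 0.

We turn to the fast regime. There $M_s^{\rm F}\simeq n_{\rm F}/(3Q^s)$ and $M_s^{\rm B}\simeq n_{\rm B}/(3Q^s)$, so that

$$
{\rm Re}\,\frac1{a_{\rm M}}-\frac1a=\frac{24\pi(7n-12n_{\rm B})}{K^2},\qquad
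3\,{\rm Re}\,\Sigma=\frac{72\pi(4n-7n_{\rm B})}{mR_*K^2},
\tag{20}
$$

$$
\Gamma=\frac{1152\pi(3n-4Zn_{\rm B})}{mR_*^2K^3}.
\tag{21}
$$

Up to logarithms, the relative errors are $O(\eta^2)$ in Eq. (20) and $O(\eta)$ in Eq. (21). These relations hold in any color-symmetric equilibrium state, including a gas of trimers. They need only two derivatives of the pressure $P$, namely $n=\partial P/\partial\mu$ and $n_{\rm B}=mR_*\,\partial P/\partial(1/a)$ [18]. Since $n_{\rm B}\le n/2$, the shift of $1/a$ is at least $24\pi n/K^2$.

In the dense normal phase at resonance, Eq. (20) gives

$$
K_{\rm M}^2=34.56\,(7n-12n_{\rm B})R_* .
\tag{22}
$$

This momentum lies in the fast regime when $nR_*\gg Q_0^2$. The gas is then weakly coupled [19], and its densities are those of an ideal mixture:

$$
n_{\rm F}\lambda_T^3=-3\,{\rm Li}_{3/2}(-z),\qquad n_{\rm B}\lambda_T^3=3\cdot2^{3/2}\,{\rm Li}_{3/2}(z^2).
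$$

As the gas is cooled, $K_{\rm M}/\sqrt{nR_*}$ falls from 15.6 at $z\ll1$ to 6.69 at the superfluid transition, where $z\to1$ and $n_{\rm B}/n=0.4754$. Trimers thus persist as fast excitations at arbitrarily high density, with widths of order $(k_{\rm F}R_*)^{-3/2}E_*$ or less.

The color superfluid requires the color-resolved form of the self-energies. In a basis where the atomic densities $n_i$ and molecular densities $n_{ij}$ are diagonal, Appendix A gives

$$
{\rm Re}\,\Sigma_i=\frac{4\pi}{mR_*Q^2}\sum_{j\ne i}(4n_j+n_{ij}),\qquad
{\rm Re}\,\Xi_{ij}=\frac{4\pi(n_i+n_j)}{mR_*Q^2}.
\tag{23}
$$

Equation (11) becomes $1/a_{ij}=1/a+mR_*(\Sigma_i+\Sigma_j-\Xi_{ij})$.

At $T=0$, $1/a=0$ and $k_{\rm F}R_*\to\infty$, almost all atoms are in a molecular condensate [5,19]. An SU(3) rotation brings it to $n_{12}=n/2$. The trimer then obeys the vacuum problem with

$$
\Big(\frac{R_*}{a_{12}},\frac{R_*}{a_{13}},\frac{R_*}{a_{23}}\Big)=\Big(y,\frac y2,\frac y2\Big),\qquad y=\frac{36\pi nR_*}{K^2}.
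\tag{24}
$$

We can bound its threshold without solving it. Let $e(y_1,y_2,y_3)$ be the bottom of the three-body spectrum and $e_2(y)$ the dimer energy, both in units of $E_*$. The Hamiltonian depends linearly on each $y_i$, through minus a molecule number. Hence $e$ is nonincreasing and concave, and it is symmetric in its arguments. It follows that

$$
e(y,y,y)\le e\big(y,\tfrac y2,\tfrac y2\big)\le e\big(\tfrac{2y}3,\tfrac{2y}3,\tfrac{2y}3\big)\le-0.01385-0.1\,y .
\tag{25}
$$

The middle step averages over permutations. The last step extends the chord through the first two entries of the table in Sec. II A.

For $y\ge2.18151$ the left side equals the threshold $e_2(y)$, so there is no trimer. The right side lies below $e_2(y)$ at $y=0$ and at $y=0.22$, where $e_2=-0.0344$. By concavity of $e_2$, it does so at all points between. The dense superfluid therefore binds this trimer for $K>22.7\sqrt{nR_*}$, and does not for $k_{\rm F}\ll K<7.2\sqrt{nR_*}$.

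Finally, we ask when the trimer is sharp enough to be observed. At the point of Eq. (17), the leading widths give

$$
\frac{\Gamma}{B}\simeq20\,\frac{\lambda_T}{R_*}\ln\frac{R_*}{\lambda_T}\quad(K=0),\qquad
\frac{\Gamma}{B}\simeq\frac{22}{(k_{\rm F}R_*)^{3/2}}\quad(\text{fast},\ n_{\rm B}\ll n).
\tag{26}
$$

A trimer at rest needs $R_*/\lambda_T\gtrsim10^2$. For smaller ratios we expect collisions to wash it out before the line (18) is reached, as happens for quarkonium in hot QCD [2]. Fast trimers are more favorable. The value $k_{\rm F}R_*=50$, quoted for the two-component narrow resonance of $^6$Li [20], would give $\Gamma/B\simeq0.06$.

## IV. Summary

We have determined the in-medium Efimov trimer of the SU(3) two-channel model whenever its collisions with the medium are fast on the scale $1/R_*$. The problem reduces to the vacuum STM equation with the scattering length (13) and the width (14). The atomic self-energy outweighs Pauli blocking and acts in the opposite direction. This changes the sign of the medium effect on binding, the channel into which the trimer dissolves, and the position of the high-temperature trimer line. The same reduction describes moving trimers in the trimer, normal and color-superfluid phases.

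The error estimates come from diagrammatic power counting to all orders; we have not proved convergence of the many-body series. All numerical constants follow from closed formulas and published vacuum values. The expansion does not cover slow trimers at $T\lesssim E_*$. In particular, the competition between trimers and Cooper pairs near $\mu=T=0$ remains open.

## Appendix A: Derivation of the forward amplitudes

We compute each amplitude through order $g^4$ at relative velocity $k/m$. A molecule is given the energy $-\kappa^2/m$ in its rest frame, with $1/R_*\ll\kappa\ll k$. Here $\kappa$ is an infrared regulator that must drop out of the short-distance coefficients.

By Eq. (1), such a molecule is accompanied on average by

$$
N_\kappa=2g^2\sum_{\mathbf l}\frac{m^2}{(l^2+\kappa^2)^2}=\frac1{R_*\kappa}
\tag{A1}
$$

open-channel atoms. Their collisions are already counted, through $\Sigma$ in Eq. (10) for the trimer and through $n^{\rm F}_{\mathbf k}$ for the medium. They must therefore be subtracted.

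We need one integral,

$$
\sum_{\mathbf l}\frac1{(|\mathbf l+\mathbf s|^2+\kappa^2)^2(l^2+\gamma^2)}
=\int d^3r\,e^{i\mathbf s\cdot\mathbf r}\,\frac{e^{-\kappa r}}{8\pi\kappa}\,\frac{e^{-\gamma r}}{4\pi r}
=\frac1{8\pi\kappa\,[s^2+(\kappa+\gamma)^2]}.
\tag{A2}
$$

*Atom–atom collisions.* The relative momentum is $k/2$, and two colors contribute equally. Equation (3) on shell gives

$$
w_{\rm FF}=\frac{8\pi/m}{1/a+ik/2+R_*k^2/4},
\tag{A3}
$$

whose expansion is the first line of Eq. (6).

*Atom–molecule collisions.* In the center-of-mass frame the atom has momentum $p=2k/3$, and the energy is $W=(3p^2/4-\kappa^2)/m$. Exchange of one atom takes $\mathbf p$ to $\mathbf l$ with amplitude $CV(\mathbf l)$, where

$$
V(\mathbf l)=\frac{mg^2}{p^2+l^2+\mathbf p\cdot\mathbf l-mW}=\frac{mg^2}{|\mathbf l+\mathbf p/2|^2+\kappa^2}.
\tag{A4}
$$

Label the atom by its color $i$ and the molecule by its missing color $\alpha$. The color matrix is then

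$$
C=\delta_{ii'}\delta_{\alpha\alpha'}-\delta_{i\alpha}\delta_{i'\alpha'}.
$$

It equals $-2$ on the singlet, as in Eq. (4), and $+1$ on the octet. Summing over the color of either particle gives ${\rm Tr}\,C/3=2$ at first order and ${\rm Tr}\,C^2/3=4$ at second order.

The first-order forward amplitude is

$$
T^{(1)}=2V(\mathbf p)=\frac{8\pi}{mR_*(k^2+\kappa^2)}.
\tag{A5}
$$

Each of the two colors contained in the molecule contributes half of it. Together with Eq. (A3), this gives Eq. (23).

For the second order, put $\bar p^2=p^2-4\kappa^2/3$ and use Eq. (A2) with $\gamma=-i\bar p$:

$$
T^{(2)}=4\sum_{\mathbf l}\frac{V(\mathbf l)^2}{W-3l^2/4m+i0}
=-\frac{16m^3g^4}{3}\,\frac1{8\pi\kappa\,[p^2/4+(\kappa-i\bar p)^2]}.
\tag{A6}
$$

The bracket equals $-(k^2/3)[1+4i\kappa/k+O(\kappa^2/k^2)]$, and $m^3g^4=16\pi^2E_*$. Thus

$$
T^{(2)}=N_\kappa\frac{32\pi}{mR_*k^2}-\frac{128\pi i}{mR_*^2k^3}+O\Big(\frac{E_*\kappa}{k^4}\Big).
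\tag{A7}
$$

The first term is $N_\kappa w_{\rm FF}$ at this order, which is exactly the term to be subtracted. What remains, added to Eq. (A5), is $w_{\rm FB}$. It has no real part at order $k^{-3}$.

*Molecule–molecule collisions.* The only connected diagram of order $g^4$ is a loop of four atoms. It occurs once for each color shared by the two molecules, which gives a factor $2+1+1=4$. Let $\kappa'$ be the regulator of the second molecule, and set $A=l^2+\kappa^2$ and $A'=|\mathbf l-\mathbf k|^2+\kappa'^2$. Closing the frequency integral on the double pole of the shared color gives

$$
T_{\rm BB}=4m^3g^4\sum_{\mathbf l}\Big(\frac1{A^2A'}+\frac1{AA'^2}\Big)
=\frac{8\pi}{mR_*}\,\frac{N_\kappa+N_{\kappa'}}{k^2+(\kappa+\kappa')^2}.
\tag{A8}
$$

Up to $O(k^{-4})$, this is the scattering of each molecule on the atoms accompanying the other. Nothing remains after the subtraction, so $w_{\rm BB}=0$.

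*Independent checks.* The golden rule, with reduced mass $2m/3$, gives

$$
-2\,{\rm Im}\,w_{\rm FB}=4\,\frac{2mp}{3\pi}\langle V^2\rangle .
$$

The on-shell angular average is $\langle V^2\rangle=16m^2g^4/(9p^4)$. The result is $256\pi E_*/k^3$, in agreement with Eq. (A7).

The atomic self-energy, which fixes the sign of Eq. (13), can be checked thermodynamically. At resonance the two-body phase shift is $\pi/2+\arctan(R_*p)$. With $\tau=E_*/T$, the Beth–Uhlenbeck formula gives the interaction pressure at order $z^2$,

$$
\delta P=\frac{3\cdot2^{3/2}Tz^2}{\lambda_T^3}\,\frac{1+e^{\tau}{\rm erfc}\sqrt\tau}{2}
=\frac{3\cdot2^{3/2}Tz^2}{\lambda_T^3}-\frac{12z^2}{mR_*\lambda_T^4}+\cdots .
\tag{A9}
$$

The first term is the ideal molecular gas. The second equals the mean-field term $-\frac32(z/\lambda_T^3)^2\langle{\rm Re}\,w_{\rm FF}\rangle$, since $\langle k^{-2}\rangle=\lambda_T^2/4\pi$ for two thermal atoms.

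## Appendix B: Power counting of the remaining diagrams

In real-time perturbation theory, each propagator is a vacuum part plus an on-shell part proportional to an occupation number. We call the latter a medium line, and count a condensate as a molecular occupation. In the trimer frame we separate soft momenta, of order $1/R_*$ or less, from hard momenta of order $Q$, following the method of regions [21].

Subdiagrams without medium lines belong to the vacuum theory and are kept exactly. A hard subdiagram with medium lines is expanded in its soft external momenta and becomes a local vertex. Momentum conservation forces this vertex to conserve the number of soft atoms, even in the superfluid.

Let the subdiagram have $N$ soft legs, $V$ vertices, $j\ge1$ medium lines and $d$ derivatives, with time derivatives counted twice. Set $m=1$. Each field has momentum dimension $3/2$, the coupling $g$ has dimension $1/2$, and the Lagrangian density has dimension 5. Each medium line supplies a factor $n=\zeta Q^3$.

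The local vertex therefore has a coefficient of order $\zeta^jg^VQ^{5-3N/2-V/2-d}$. The space integral of its operator has soft matrix elements of order $R_*^{3-3N/2-d}$. Its contribution to the energy is

$$
\delta E\sim E_*\,\zeta^j\,\epsilon^{-\omega},\qquad \omega=5-2N-d-\frac{V-N}{2}.
\tag{B1}
$$

A vertex with two soft legs has a soft third leg, so $V\ge N$. Counting line ends shows that $V-N$ is even. Since $N\ge2$, only the following cases occur.

1. $(N,V,d)=(2,2,0)$ has $\omega=1$. These one-loop terms are linear in the occupations. They are the real parts of Eqs. (8) and (9), and are resummed in Sec. II C.
2. $(2,4,0)$ has $\omega=0$. For $j=1$ these are the terms of order $k^{-3}$ in Eq. (6), which are purely imaginary. For $j\ge2$ they are $O(\zeta^2E_*)$.
3. $(2,2,1)$ has $\omega=0$. These vertices are linear in a soft momentum and have zero expectation value in the $s$-wave trimer. They first contribute at $O(\zeta^2E_*)$.
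4. Every other vertex has $\omega\le-1$ and contributes at most $O(\zeta\epsilon E_*)$. This includes corrections to the masses, residues and coupling $g$, and all induced two- and three-body forces.

Three momentum regions escape this counting.

First, the medium particles interact among themselves. We include this by treating each hard collision as an operator acting on the medium and averaging it in the exact equilibrium state. The leading operators are the occupation numbers in Eq. (7). Off-shell corrections and the operator $gb^\dagger cc$ are smaller by the interaction energy per atom divided by $Q^2/m$. This ratio is $O(\epsilon^2)$ in the hot regime and $O(\eta\epsilon)$ in the fast regime. Replacing $M_2$ by a density over $Q^2$ costs $O(\eta^2)$, because the medium carries no current.

Second, a medium particle can stay nearly on shell between two collisions with soft particles. The intermediate denominator is then of order $Q/(mR_*)$ instead of $Q^2/m$, an enhancement by $1/\epsilon$. The diagram has $N\ge4$ and $\omega\le-3$, so it is still only $O(\zeta\epsilon^2E_*)$. Each further collision costs $\epsilon^3$. In the fast regime, correlations of the medium modify collisions with momentum transfer below $Q_0$. The amplitudes (A3) and (A4) are regular on shell at all angles, so these collisions make up a fraction $O(\eta^2)$ of the total rate.

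Third, a medium particle can itself be soft in the trimer frame. Its interaction with the trimer is then strong. Its contribution is its occupation number times a forward amplitude of order $R_*/m$, integrated over a momentum volume $R_*^{-3}$. In the hot regime this is $O(zE_*)$. It cuts off the logarithm in $M_3^{\rm F}$ and is the leading remainder in Eq. (16). In the fast regime the soft occupation comes from the $k^{-4}$ tail of the medium and is $O(\zeta\epsilon)$.

Apart from this last correction, soft lines are unoccupied and propagate only forward in time. The only soft diagrams with three atoms are then the bubbles and exchanges summed by the STM equation. This gives Eq. (12), with the errors stated in Sec. III, at any fixed distance from a breakup threshold.
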